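\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cbar}{\widehat{\C}}
\newcommand{\La}{\Lambda}
\newcommand{\QVH}{\mathcal{QVH}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity of convex-cocompact Kleinian groups]{A short proof of the
quasi-isometric rigidity of convex-cocompact Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ha\"{\i}ssinsky's theorem that a finitely generated
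group which embeds quasi-isometrically in $\HH^3$ is virtually a
convex-cocompact Kleinian group. In particular, these groups form a
quasi-isometrically rigid class. Each rigid piece of the boundary is completed
by quasi-arcs, inside the Riemann sphere, to a continuum whose complementary
components are permuted by the stabilizer of the piece.
\end{abstract}

\maketitle

\section{Introduction}

The discrete subgroups of $PSL_2(\C)$, or \emph{Kleinian groups}, can be studied
through their isometric action on $\HH^3$ or through their conformal action on
its sphere at infinity $\cbar$. Such a group is \emph{convex-cocompact} when it
acts cocompactly on a non-empty closed convex subset of $\HH^3$. Its orbits are
then undistorted copies of the group. Ha\"{\i}ssinsky \cite{H15} discovered that,
up to finite index, no other group has an undistorted copy in $\HH^3$. The purpose
of this paper is to prove this result by a short route.

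\subsection{Characterizations of convex-cocompact Kleinian groups}

\subsubsection{Statements}
Finitely generated groups carry word metrics. A \emph{quasi-isometric embedding}
is a map that preserves distances up to bounded multiplicative and additive
errors. It is a \emph{quasi-isometry} if its image is also coarsely dense.

\begin{theorem}[quasi-isometric rigidity]\label{thm:rigid}
If a finitely generated group is quasi-isometric to a convex-cocompact Kleinian
group, then one of its finite index subgroups is isomorphic to a convex-cocompact
Kleinian group.
\end{theorem}

Since orbit maps of convex-cocompact groups are quasi-isometric embeddings, this
is a special case of the next statement, which is the one we prove.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group. If $G$ embeds quasi-isometrically in
$\HH^3$, then some finite index subgroup of $G$ is isomorphic to a
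convex-cocompact Kleinian group.
\end{theorem}

By \cite{BS}, a quasisymmetric embedding in $\cbar$ of the boundary of a
non-elementary hyperbolic group extends to a quasi-isometric embedding of the
group in $\HH^3$. Hence:

\begin{corollary}\label{cor:boundary}
The same conclusion holds for a non-elementary hyperbolic group whose boundary,
with a visual metric, embeds quasisymmetrically in $\cbar$.
\end{corollary}

\begin{rmk}
No assumption is made on torsion, on the number of ends, or on the faithfulness
of the boundary action. The paper \cite{H15} also contains separate criteria in
terms of conformal dimension and of cube complexes, which we do not discuss.
\end{rmk}

\subsubsection{Earlier work}
Groups quasi-isometric to $\HH^3$ were treated in \cite{Su,CC}, and groups
quasi-isometric to $\HH^2$ in \cite{Tu88,Ga,CJ}. In general $G$ acts on a compact
subset of $\cbar$, but this action may fail to extend to the sphere
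\cite[\S\,8]{KK}.

The three statements above are due to Ha\"{\i}ssinsky \cite{H15}; see also
\cite{H17}. His proof passes through conformal dimension. Disks are sewn into the
boundary to build an abstract metric sphere, which is then recognized by the
uniformization theorem of Bonk and Kleiner \cite{BK}. The rigid vertex groups of
the JSJ decomposition require in addition Moore's theorem, an auxiliary action
with parabolic points, and Maskit's planarity theorem.

Ha\"{\i}ssinsky and Lecuire \cite{HL} found a second proof of
Theorem~\ref{thm:rigid}, valid also for Kleinian groups with cusps. They split the
given group and its Kleinian model simultaneously, and compare the pieces using
pared manifolds and relatively hyperbolic groups. This needs a model, which
Theorem~\ref{thm:main} does not provide.

The proof below uses none of the tools named in the last two paragraphs, apart
from the JSJ decomposition itself. It is also independent of the recently
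announced proof of Cannon's conjecture \cite{OAI}.

\subsection{Outline of the paper and of the proof}
We keep the general plan of \cite{H15}: uniformize the vertex groups of the JSJ
decomposition, pass to a suitable finite index subgroup, and assemble a
$3$-manifold. The new part is the uniformization of a rigid vertex group, which
is the longest step there.

\subsubsection{Analytic aspects}
As in \cite{H15}, two straightening theorems are used.

\begin{theorem}[Sullivan \cite{Su}, Tukia \cite{Tu80}]\label{thm:ST}
Every group of orientation-preserving, uniformly quasiconformal homeomorphisms of
$\cbar$ is quasiconformally conjugate to a subgroup of $PSL_2(\C)$.
\end{theorem}

\begin{theorem}[Hinkkanen \cite{Hi}, Markovic \cite{Ma}]\label{thm:HM}
Every group of orientation-preserving $K$-quasisymmetric homeomorphisms of the
circle is conjugate to a group of M\"obius transformations by a
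$K_1$-quasisymmetric map, where $K_1$ depends only on $K$.
\end{theorem}

We need only one further estimate, the gluing lemma of Section~\ref{sec:glue}.
It is a version for convex hulls of the results on unions of quasisymmetric maps
in \cite{Va90,H09}, and it holds because being coarsely Lipschitz is a local
property. In Section~\ref{sec:planar} it is used to straighten actions on planar
continua that permute the complementary components.

\subsubsection{Planar topology}
In Section~\ref{sec:jsj} we take the limit set of a rigid vertex group and join
the two limit points of each incident edge group by an arc. The result is the
analogue of a torso in Tutte's decomposition of a graph \cite{Tutte}. Like a
$3$-connected planar graph, it determines its own faces; see \cite{RT,HrW} for
related facts on continua. Such arcs already appear in \cite[\S\,6]{H15}, where
they are collapsed to points. We keep them, choose them to be quasi-arcs, and
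define a new action on them. The gluing lemma shows that this action is uniformly
quasi-M\"obius, so we never have to leave the Riemann sphere.

\subsubsection{Algebra and low dimensional topology}
Section~\ref{sec:qcerf} draws a suitable finite index subgroup from the work of
Agol and Wise. In Section~\ref{sec:end} we realize it as a $3$-manifold group and
apply hyperbolization in the following form.

\begin{theorem}[Thurston, see {\cite[Thm.\,B$'$]{Mo}}]\label{thm:Th}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold with
non-empty boundary. If $\pi_1(M)$ is word hyperbolic, then it is isomorphic to a
convex-cocompact Kleinian group.
\end{theorem}

\section{Gluing quasi-M\"obius maps}\label{sec:glue}

We recall the dictionary between quasi-M\"obius maps and quasi-isometries, and
then prove the gluing lemma. A bound is \emph{uniform} if it does not depend on
the group element, piece, face or edge under consideration. We write $\approx$
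for equality up to a uniformly bounded distance.

\subsection{Convex hulls}
For $p\in\HH^3$, the angle at $p$ defines a metric $d_p$ on $\cbar$. If
$A\subset\cbar$ has at least two points, $\Hull(A)\subset\HH^3$ denotes the convex
hull of its closure. It lies within a universal distance of the union of the
geodesics with both ends in $\overline A$, and
\begin{equation}\label{eq:visual}
\diam_p A\asymp e^{-\dist(p,\Hull A)}
\end{equation}
with universal constants. Thus $A$ looks small from $p$ exactly when $p$ is far
from $\Hull(A)$.

The \emph{center} of a triple $(a,b,x)$ is the orthogonal projection of $x$ to the
geodesic $(a,b)$. A compact set $A$ is \emph{uniformly perfect} if the centers of
its triples are coarsely dense in $\Hull(A)$. By \eqref{eq:visual}, continua are
uniformly perfect with a universal constant.

A homeomorphism between subsets of $\cbar$ is \emph{quasi-M\"obius} if there is a
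homeomorphism $\theta$ of $[0,\infty)$ such that each quadruple with absolute
cross-ratio $t$ is sent to one with absolute cross-ratio at most $\theta(t)$. For
self-maps of the circle or of $\cbar$, this is quantitatively equivalent to being
quasisymmetric or quasiconformal, respectively \cite{Va85}.

The following facts are standard and quantitative \cite{Pa,BS}. A quasi-isometry
$\Hull(A)\to\Hull(A')$ extends to a quasi-M\"obius homeomorphism $A\to A'$.
Conversely, if $A$ is uniformly perfect, every quasi-M\"obius homeomorphism
$f:A\to A'$ is the extension of a quasi-isometry $\hat f$. This map is determined
up to bounded error, since it sends the center of a triple near the center of the
image triple. It also sends $\Hull(B)$ within bounded Hausdorff distance of
$\Hull(fB)$, for all $B\subset A$ with at least two points.

\subsection{The gluing lemma}
Consider a compact set $A=A_0\cup\bigcup_{i\in I}A_i$. We assume that the
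\emph{pieces} $A_0$ and $A_i$ are uniformly perfect with a common constant, and
that each \emph{seam} $B_i=A_0\cap A_i$ has at least two points. Let $A_i'$ be the
union of the pieces other than $A_i$. We say that the pieces are \emph{transverse}
if for every $r$ there is $r'$ such that, for all $i\in I$, any point within
distance $r$ of both $\Hull(A_i)$ and $\Hull(A_i')$ is within distance $r'$ of
$\Hull(B_i)$.

\begin{lemma}\label{lem:glue}
Assume that the pieces are transverse. Let a group $\Gamma$ act on the set $A$,
preserving $A_0$ and permuting the $A_i$. Suppose that the restrictions
$g_0=g|_{A_0}$ and $g_i=g|_{A_i}$, for $g\in\Gamma$ and $i\in I$, are uniformly
quasi-M\"obius, and that $\hat g_i\approx\hat g_0$ on $\Hull(B_i)$. Then $\Gamma$
acts on $A$ by uniformly quasi-M\"obius homeomorphisms.
\end{lemma}

\begin{proof}
Two points of $A$ are joined by a chain of at most three geodesics, each with both
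ends in one piece. Since ideal quadrilaterals are thin,
\begin{equation}\label{eq:cover}
W=\Hull(A_0)\cup\bigcup_{i\in I}\Hull(A_i)\ \text{ is $c$-dense in }\Hull(A)
\end{equation}
for a universal constant $c$. Define $\Phi_g:W\to W$ by choosing for each point
$p$ an index $i$ with $p\in\Hull(A_i)$ and setting $\Phi_g(p)=\hat g_i(p)$.

Let $p\in\Hull(A_i)$ and $q\in\Hull(A_j)$ be at distance at most $2c+1$. We claim
that $\hat g_i(p)\approx\hat g_j(q)$. This is clear if $i=j$, so let $i\ne j$. If
$i\neq0$, transversality gives $p'\in\Hull(B_i)$ with $p'\approx p$, and then
$\hat g_i(p)\approx\hat g_0(p')$. If $i=0$, take $p'=p$. Define $q'$ likewise.
Since $p'\approx q'$ in $\Hull(A_0)$, the claim follows.

Subdividing geodesics of the convex set $\Hull(A)$ and using \eqref{eq:cover}, we
see that $\Phi_g$ is coarsely Lipschitz with uniform constants. The claim also
gives $\Phi_g\approx\hat g_i$ on each $\Hull(A_i)$, so $\Phi_{g^{-1}}$ is a coarse
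inverse of $\Phi_g$. Hence the $\Phi_g$ define uniform quasi-isometries of
$\Hull(A)$, and the boundary extension of $\Phi_g$ equals $g$ on every piece.
\end{proof}

\section{Planar continua}\label{sec:planar}

In this section $Y\subset\cbar$ is a Peano continuum without cut points. Its
\emph{faces} are the components of $\cbar\setminus Y$. They are Jordan domains, and
they form a null sequence: only finitely many have diameter larger than a given
$\varepsilon>0$ \cite[Ch.\,VI]{Wh}. A \emph{quasidisk} is the image of the unit
disk under a quasiconformal homeomorphism of $\cbar$, and its boundary is a
\emph{quasicircle}. Our goal is the following.

\begin{theorem}\label{thm:unif}
Assume that $Y$ is not a Jordan curve and that its faces are uniform quasidisks.
Let $\Gamma$ act on $Y$ by uniformly quasi-M\"obius maps that permute the
boundaries of the faces. Then there are a subgroup $\Gamma^+$ of index at most two,
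a homomorphism $\rho:\Gamma^+\to PSL_2(\C)$ and a homeomorphism $\psi$ of $\cbar$
such that $\psi\circ g=\rho(g)\circ\psi$ on $Y$ for all $g\in\Gamma^+$.
\end{theorem}

\subsection{Faces}
Two pairs of points on a Jordan curve $J$ are \emph{linked} if they separate each
other in $J$. We use three classical facts \cite{Ah,BA}, all quantitative.
\begin{itemize}
\item[(Q1)] $J$ is a quasicircle if and only if the geodesics spanned by linked
pairs of $J$ are at bounded distance from each other. (This is Ahlfors'
cross-ratio condition.)
\item[(Q2)] If $J$ is a quasicircle, then for all $p\in\HH^3$ and $x,y\in J$, one
of the arcs of $J$ from $x$ to $y$ has $d_p$-diameter at most $Cd_p(x,y)$.
\item[(Q3)] A quasi-M\"obius map from the unit circle onto the boundary of a
quasidisk extends to a quasi-M\"obius map between the closed disks.
\end{itemize}

The next two lemmas will serve to check the hypotheses of Theorem~\ref{thm:unif}.

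\begin{lemma}\label{lem:cross}
Let $S\subset\cbar$ be closed with connected complement. If $Y\setminus S$ is the
disjoint union of two non-empty relatively closed sets $U$ and $V$, then some face
not contained in $S$ has a boundary that meets both $U$ and $V$.
\end{lemma}

\begin{proof}
A path from $U$ to $V$ in $\cbar\setminus S$ has a subpath from $U$ to $V$ whose
interior avoids $Y$. This interior lies in a face.
\end{proof}

\begin{lemma}\label{lem:linked}
Let $\Gamma$ act on $Y$ by uniformly quasi-M\"obius maps, not necessarily
respecting the faces, and let $o\in\Hull(Y)$. For every $r$ there is $R$ with the
following property. If two linked pairs on the boundary of a face span geodesics
at distance at least $R$, then the midpoint $m$ of their common perpendicular is at
distance more than $r$ from $\{\hat g(o):g\in\Gamma\}$.
\end{lemma}

\begin{proof}
Suppose that $\dist(m,\hat g(o))\le r$. By \eqref{eq:visual} applied to pairs of
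points, the map $g^{-1}:(Y,d_m)\to(Y,d_o)$ and its inverse have a modulus of
continuity that depends only on $r$. Seen from $m$, the two pairs have diameter
$O(e^{-R/2})$ and are almost antipodal. So their images under $g^{-1}$ stay a
definite $d_o$-distance apart, and their diameters tend to $0$ as $R\to\infty$.
Since $Y$ is uniformly locally connected, these images lie in two disjoint arcs of
$Y$ once $R$ is large. Applying $g$, we obtain disjoint arcs joining linked pairs
in the closed disk complementary to the face. This is impossible.
\end{proof}

\subsection{Uniformization}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
As $Y$ is not a Jordan curve, a face is determined by its boundary, so $\Gamma$
permutes the faces. Extend $g\in\Gamma$ over each face by the Schoenflies theorem.
Because the faces form a null sequence, this gives a homeomorphism of $\cbar$.
Whether it preserves orientation does not depend on the choices. The elements for
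which it does form a subgroup $\Gamma^+$ of index at most two, and they respect the
boundary orientations of all faces.

Choose one face $F$ in each $\Gamma^+$-orbit, and positively oriented, uniformly
quasi-M\"obius parametrizations $\beta_F:S^1\to\partial F$. By
Theorem~\ref{thm:HM}, we may change $\beta_F$, keeping uniform bounds, so that it
conjugates the stabilizer of $F$ to a group of M\"obius transformations of $S^1$.
For each other face $F'$ in the orbit, choose $g\in\Gamma^+$ with $gF=F'$ and set
$\beta_{F'}=g\beta_F$. Then, for every face $F$ and every $g\in\Gamma^+$, the map
$\beta_{gF}^{-1}\,g\,\beta_F$ is the boundary value of a unique conformal
automorphism $\mu_{g,F}$ of the unit disk. Extend each $\beta_F$ by (Q3), and let
$g$ act on $\overline F$ as $\beta_{gF}\,\mu_{g,F}\,\beta_F^{-1}$. By the uniqueness
of $\mu_{g,F}$, this defines an action of $\Gamma^+$ on $\cbar$.

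We apply Lemma~\ref{lem:glue} with $A_0=Y$ and the closed faces as the other
pieces. They are transverse by \eqref{eq:visual}: if $\partial F$ lies in a small
cap as seen from $p$, then so does $\overline F$ or $\cbar\setminus F$. The two
quasi-isometries agree coarsely on $\Hull(\partial F)$, because both extend
$g|_{\partial F}$ and $\partial F$ is a continuum. So the action on $\cbar$ is
uniformly quasiconformal, and Theorem~\ref{thm:ST} provides $\psi$ and $\rho$.
\end{proof}

\section{The JSJ decomposition}\label{sec:jsj}

Throughout this section, $G$ is one-ended and $\varphi:G\to\HH^3$ is a
quasi-isometric embedding. We describe the JSJ decomposition of $G$ and then
uniformize its non-elementary vertex groups.

\subsection{General properties}
The group $G$ is hyperbolic, and $\varphi$ identifies $\partial G$ with a compact
set $\La\subset\cbar$. This is a Peano continuum without cut points \cite{BM,Sw}.
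For an infinite quasiconvex subgroup $H\le G$, the set $\varphi(H)$ is at finite
Hausdorff distance from the hull of the limit set of $H$. This limit set is
uniformly perfect if $H$ is non-elementary. Left translations induce uniform
quasi-isometries $\hat g$ of $\Hull(\La)$ with coarsely dense orbits, so $G$ acts
on $\La$ by uniformly quasi-M\"obius maps. By Lemma~\ref{lem:linked} and (Q1),
\begin{equation}\label{eq:faces}
\text{the faces of $\La$ are uniform quasidisks.}
\end{equation}

For a vertex or an edge $x$ of a tree on which $G$ acts, we write $G_x$ for its
stabilizer and $\La_x\subset\La$ for the limit set of $G_x$. The set of edges at a
vertex $v$ is denoted by $E_v$. The following is proved in \cite[\S\S\,1, 5]{Bo};
see also \cite[\S\,3]{Ca} and \cite{HH}.

\begin{theorem}[Bowditch]\label{thm:JSJ}
The group $G$ acts without inversions on a tree $T$, with finite quotient and with
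quasiconvex vertex and edge stabilizers. The vertices fall into three invariant
types: elementary, surface and rigid. Each edge has exactly one elementary
endpoint. Moreover:
\begin{enumerate}
\item[(a)] An elementary vertex has finite valence and a two-ended stabilizer. So
each $G_e$ is two-ended, and $\La_e$ is a pair of points. The other vertices have
non-elementary stabilizers.
\item[(b)] Let $v$ be non-elementary and $e\in E_v$. Then $\La\setminus\La_e$ is
disconnected, and one of its components, $C_e$, contains $\La_v\setminus\La_e$. The
closed sets $Z_e=\La\setminus C_e$, $e\in E_v$, are pairwise disjoint and cover
$\La\setminus\La_v$.
\item[(c)] If $v$ is of surface type, then $G_v$ acts properly and
convex-cocompactly by isometries on $\HH^2$. The groups $G_e$, $e\in E_v$, are the
stabilizers of the boundary geodesics of the convex hull of its limit set.
\item[(d)] If $v$ is rigid, then no set of two points separates $\La_v$ in $\La$.
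\end{enumerate}
\end{theorem}

The tree may be a single vertex. When $\La$ is a circle, a case left aside in
\cite{Bo}, we take a single vertex of surface type, as we may by \cite{Tu88,Ga,CJ}.
Here is the main result of this section.

\begin{theorem}\label{thm:vertex}
Let $v$ be a non-elementary vertex. There are a finite index subgroup
$G_v^+\le G_v$ and a homomorphism $\rho:G_v^+\to PSL_2(\C)$ with finite kernel and
convex-cocompact image. Moreover, the domain of discontinuity of this image
contains pairwise disjoint open arcs $a_e$, $e\in E_v$, such that
$\rho(g)a_e=a_{ge}$ for all $g\in G_v^+$.
\end{theorem}

We start with a transversality property. Let $\ell_e=\Hull(\La_e)$ be the axis of
an edge $e$, and fix a base point $o\in\Hull(\La)$.

\begin{lemma}\label{lem:trans}
For each non-elementary $v$, the sets $Z_e$, $e\in E_v$, form a null sequence. For
every $r$ there is $r'$ such that, for all edges $e$, any point within distance $r$
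of both $\Hull(Z_e)$ and $\Hull(C_e)$ is within distance $r'$ of $\ell_e$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, we claim that only finitely many edges of $T$ have both
$\diam_o Z_e>\varepsilon$ and $\diam_o C_e>\varepsilon$. There are finitely many
orbits of edges, and $\ell_{ge}$ stays uniformly close to $\varphi(gG_e)$. So a ball
of $\HH^3$ meets $\ell_e$ for only finitely many $e$. Any sequence of distinct edges
therefore has a subsequence along which $\La_e$ converges to a point $z$. As $z$ is
not a cut point, $\La\setminus B(z,\varepsilon/2)$ is contained in a continuum of
$\La\setminus\{z\}$. Eventually this continuum misses $\La_e$, so it lies in one of
$C_e$ and $Z_e$, and the other set lies in $B(z,\varepsilon/2)$. This proves the
claim.

The first assertion follows, since $\La_v\subset\overline{C_e}$. For the second, we
may project the point to $\Hull(\La)$ and then move it near $o$ by some $\hat g$. By
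\eqref{eq:visual} and the claim, $ge$ belongs to a finite set depending only on $r$.
This bounds the distance from $o$ to $\ell_{ge}$, hence that from the point to
$\ell_e$.
\end{proof}

\subsection{The torso of a rigid vertex}
Fix a rigid vertex $v$ and let $e\in E_v$. By Lemma~\ref{lem:cross} with $S=\La_e$,
some face of $\La$ has a boundary that meets both $C_e$ and $Z_e\setminus\La_e$.
This Jordan curve is disconnected by $\La_e$. So it contains both points of $\La_e$,
and one of the two arcs between them lies in $Z_e$. Call this closed arc the
\emph{ear} $c_e$, and put $c_e^\circ=c_e\setminus\La_e$. The ears are pairwise
disjoint, and by \eqref{eq:faces} they lie on uniform quasicircles. The \emph{torso}
of $v$ is
\[
X=\La_v\cup\bigcup_{e\in E_v}c_e\subset\La .
\]
Each $c_e^\circ$ is open in $X$, and $X\setminus c_e^\circ\subset\overline{C_e}$. We
verify the hypotheses of Theorem~\ref{thm:unif} in three lemmas.

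\begin{lemma}\label{lem:top}
The torso $X$ is a Peano continuum without cut points, and it is not a Jordan curve.
Every homeomorphism of $X$ permutes the boundaries of its faces.
\end{lemma}

\begin{proof}
By Tietze's theorem each $Z_e$ retracts onto $c_e$. Since the $Z_e$ form a null
sequence, these maps and the identity of $\La_v$ define a continuous retraction
$\tau:\La\to X$. So $X$ is a Peano continuum. We next show that
\begin{equation}\label{eq:3conn}
\La_v\setminus\{x,y\}\text{ lies in one component of }X\setminus\{x,y\},
\quad\text{for all }x,y\in X.
\end{equation}
Let $x'=x$ if $x\in\La_v$, and otherwise let $x'$ be an endpoint of the ear
containing $x$. Define $y'$ likewise. By Theorem~\ref{thm:JSJ}(d), any two points of
$\La_v\setminus\{x',y'\}$ are joined by an arc $\alpha\subset\La\setminus\{x',y'\}$.
If $\alpha$ enters $Z_e\setminus\La_e$, then it contains both points of $\La_e$.
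Hence the path $\tau(\alpha)$ avoids $x$ and $y$. As $\La_v$ has no isolated points,
\eqref{eq:3conn} follows. In particular $X$ is not a Jordan curve. It has no cut
point $x$ either, because any other point of an ear is joined within that ear,
avoiding $x$, to an endpoint.

For the last assertion, it suffices to show that a Jordan curve $J\subset X$ bounds
a face if and only if $X\setminus J$ is connected. The argument adapts one from
\cite[\S\,6]{H15}. If $X\setminus J$ is connected, then one side of $J$ misses $X$
and is a face.

Conversely, let $J=\partial F$, and let $F'$ be another face. Suppose that $x\neq y$
belong to $J\cap\partial F'$. Crosscuts of $F$ and of $F'$ from $x$ to $y$ form a
Jordan curve that meets $X$ only in $x$ and $y$. Each of its sides contains an open
arc of $J$ and an open arc of $\partial F'$ running from $x$ to $y$. By
\eqref{eq:3conn}, one side misses $\La_v$. The two arcs on that side lie in ears,
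and since the ears are disjoint, they are the same subarc of the same ear. Thus
$J\cap\partial F'$ is connected or empty, and so $\partial F'\setminus J$ is
connected. Lemma~\ref{lem:cross} with $S=\overline F$ now shows that $X\setminus J$
is connected.
\end{proof}

The action of $G_v$ on $\La$ need not preserve $X$, because an element may send
$c_e$ to a different arc of $Z_{ge}$. We therefore redefine it on the ears.

\begin{lemma}\label{lem:action}
The action of $G_v$ on $\La_v$ extends to a uniformly quasi-M\"obius action $*$ on
$X$ such that $g*c_e=c_{ge}$.
\end{lemma}

\begin{proof}
A two-ended group acts properly and cocompactly by isometries on $\R$. Choose such
an action of $G_e$ for one edge $e$ in each of the finitely many $G_v$-orbits in
$E_v$. Induction gives an action of $G_v$ on $E_v\times\R$ that maps each line
$\{e\}\times\R$ isometrically to $\{ge\}\times\R$. Comparing the orbit maps of $G_e$
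in $\R$ and in $\HH^3$, and translating by coset representatives, we obtain uniform
quasi-isometries $q_e:\R\to\ell_e$ such that
\begin{equation}\label{eq:equiv}
\hat g(q_e(s))\approx q_{ge}(s')\quad\text{whenever }g(e,s)=(ge,s').
\end{equation}

Identify $[-\infty,\infty]$ with the arc $[0,\infty]\subset\cbar$ by the exponential
map. Isometries of $\R$ then become M\"obius maps. A bi-Lipschitz homeomorphism $h$
of $\R$ becomes a quasi-M\"obius map, since
$\exp(s+it)\mapsto\exp(h(s)+it)$ is quasiconformal.

The ears lie on uniform quasicircles, so they have uniformly quasi-M\"obius
parametrizations $\gamma_e:[-\infty,\infty]\to c_e$. Let $\pi_e$ be the orthogonal
projection to $\ell_e$. Looking at centers of triples, we see that
$\pi_e\circ\gamma_e:\R\to\ell_e$ is, up to bounded error, the restriction of
$\hat\gamma_e$ to the geodesic $(0,\infty)$. So it is a uniform quasi-isometry. Every
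quasi-isometry of $\R$ is at bounded distance from a bi-Lipschitz homeomorphism,
quantitatively, by linear interpolation. After precomposing $\gamma_e$ with such a
homeomorphism, we may therefore assume that
\begin{equation}\label{eq:sync}
\pi_e\circ\gamma_e\approx q_e .
\end{equation}

Set $g*\gamma_e(s)=\gamma_{ge}(s')$ when $g(e,s)=(ge,s')$, and $g*x=gx$ for
$x\in\La_v$. By \eqref{eq:equiv} and \eqref{eq:sync}, the two definitions match at
the endpoints of the ears. We get an action on $X$ that is uniformly quasi-M\"obius
on $\La_v$ and on each ear.

We apply Lemma~\ref{lem:glue} with $A_0=\La_v$ and the ears as the other pieces. They
are transverse by Lemma~\ref{lem:trans}. The quasi-isometry extending the map
$g*:c_e\to c_{ge}$ coarsely respects centers, so it sends $\pi_e\gamma_e(s)$ near
$\pi_{ge}\gamma_{ge}(s')$. By \eqref{eq:sync} and \eqref{eq:equiv}, it agrees with
$\hat g$ on $\ell_e$ up to a uniform error, as required.
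\end{proof}

\begin{lemma}\label{lem:qd}
The faces of $X$ are uniform quasidisks.
\end{lemma}

\begin{proof}
Otherwise (Q1) gives a sequence of face boundaries $J$, each with two linked pairs
whose geodesics are at a distance tending to infinity. All limits below are taken
along this sequence. Let $m$ be the midpoint of the common perpendicular. The orbits
of $G_v$ in $\Hull(\La_v)$ are coarsely dense, so Lemma~\ref{lem:linked}, applied to
the action $*$, gives $\dist(m,\Hull\La_v)\to\infty$. By \eqref{eq:cover}, $m$ is
within distance $c$ of $\Hull(c_e)$ for an edge $e$ that may vary. As
$\ell_e\subset\Hull(\La_v)$, Lemma~\ref{lem:trans} and \eqref{eq:visual} give
$\diam_m(X\setminus c_e^\circ)\to0$.

Seen from $m$, the two pairs are small and almost antipodal. So one of them,
$\{x,y\}$, is eventually at $d_m$-distance at least $1$ from $X\setminus c_e^\circ$.
By (Q2), $x$ and $y$ are joined on the quasicircle containing $c_e$ by an arc
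$\alpha$ with $\diam_m\alpha\to0$. This arc misses $\La_e$, so it lies in
$c_e^\circ$. The Jordan curve $J$ meets the open arc $c_e^\circ$, which is open in
$X$, and therefore contains it. Thus $\alpha$ is one of the two arcs of $J$ from $x$
to $y$. It must contain a point of the other pair, which contradicts
$\diam_m\alpha\to0$.
\end{proof}

\subsection{Uniformization of the vertex groups}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
If $v$ is of surface type, let $G_v^+$ be the subgroup that preserves the orientation
of $\HH^2$, and let $\rho$ be its action, with values in $PSL_2(\R)$. Take for $a_e$
the open interval of the circle at infinity that is cut off by the boundary geodesic
of $G_e$.

If $v$ is rigid, Lemmas \ref{lem:top}, \ref{lem:action} and \ref{lem:qd} allow us to
apply Theorem~\ref{thm:unif} to the action $*$ on $X$. This yields $G_v^+$, $\rho$
and $\psi$. The action on $\psi(\La_v)$ is conjugate to the action of the hyperbolic
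group $G_v^+$ on its boundary, so it is proper and cocompact on distinct triples.
Taking centers, we see that $G_v^+$ acts properly and cocompactly on
$\Hull(\psi\La_v)$. Hence $\rho$ has finite kernel, and its image is convex-cocompact
with limit set $\psi(\La_v)$. Take $a_e=\psi(c_e^\circ)$.
\end{proof}

\section{Separability}\label{sec:qcerf}

This section and the next follow \cite{H15}. Let $\QVH$ be the smallest class of
hyperbolic groups that contains the trivial group and is closed under passing to
finite index overgroups and under forming finite graphs of groups with quasiconvex
edge groups. A subgroup is \emph{separable} if it is an intersection of finite index
subgroups.

\begin{theorem}[Agol, Haglund, Wise]\label{thm:AW}
\leavevmode
\begin{enumerate}
\item[(a)] A group in $\QVH$ is virtually torsion-free, and its quasiconvex subgroups
are separable.
\item[(b)] A group that maps with finite kernel onto a group in $\QVH$ belongs to
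$\QVH$.
\item[(c)] Convex-cocompact Kleinian groups belong to $\QVH$.
\end{enumerate}
\end{theorem}

For (a), see \cite{Wi,HW} and the appendix of \cite{Ag}; for (b), see
\cite[\S\,2]{Ag}. In the cocompact case, (c) combines \cite{KM,BW,Ag}. Otherwise it
comes from Haken hierarchies, which are quasiconvex by a theorem of Thurston; see
\cite{Wi,AFW}.

\begin{proposition}\label{prop:sep}
Let a hyperbolic group $G$ act without inversions on a tree, with finite quotient and
quasiconvex vertex and edge stabilizers. For one vertex $v$ in each orbit, let $G_v'$
be a finite index subgroup of $G_v$ that maps with finite kernel onto a
convex-cocompact Kleinian group. Then $G$ has a torsion-free normal subgroup $N$ of
finite index with $N\cap G_v\le G_v'$ for each of these vertices.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:AW}(b) and (c), each $G_v$ is in $\QVH$, and hence so is $G$. By
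(a), we can separate $G_v'$ from representatives of its finitely many non-trivial
cosets in $G_v$. This gives a finite index subgroup of $G$ that meets $G_v$ exactly
in $G_v'$. Intersect these finitely many subgroups with a torsion-free subgroup of
finite index, and let $N$ be the normal core.
\end{proof}

Since $N$ is normal, the conclusion holds at every vertex once we transport the
groups $G_v'$ by conjugation. We write $N_x=N\cap G_x$.

\section{Quasi-isometric rigidity}\label{sec:end}

We now prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:rigid} and
Corollary~\ref{cor:boundary}. Let $G$ embed quasi-isometrically in $\HH^3$. Then $G$
is hyperbolic. If it is finite or two-ended, there is nothing to prove.

\subsection{One-ended groups}
Let $T$ be the tree of Theorem~\ref{thm:JSJ}. At a non-elementary vertex $v$, let
$G_v'=G_v^+$ be given by Theorem~\ref{thm:vertex}. At an elementary vertex $w$, let
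$G_w'$ be an infinite cyclic subgroup of $G_w$ that fixes each of the finitely many
edges at $w$. Take $N$ from Proposition~\ref{prop:sep}. Then $N_w=N_e\cong\Z$ for all
$e\in E_w$. Since $N$ is torsion-free, $\rho$ maps each $N_v$ isomorphically onto a
convex-cocompact Kleinian group. If $T$ is a single vertex, we are done.

Otherwise we attach a compact oriented irreducible $3$-manifold to each vertex of the
finite graph $T/N$.
\begin{itemize}
\item For a non-elementary vertex $v$, let $M_v=(\HH^3\cup\Omega)/\rho(N_v)$, where
$\Omega$ is the domain of discontinuity. The arcs $a_e$ are disjoint, and the
stabilizer $N_e\cong\Z$ of $a_e$ acts on it freely and properly. So these arcs project
to disjoint simple closed curves in $\partial M_v$, one for each edge of $T/N$ at $v$,
each representing a generator of $N_e$. Thicken the curves to disjoint annuli.
\item For an elementary vertex $w$, let $M_w$ be a solid torus. Mark disjoint
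longitudinal annuli on $\partial M_w$, one for each edge at $w$.
\end{itemize}
For each edge of $T/N$, glue its two annuli by an orientation-reversing homeomorphism
that matches the generators of $N_e$. The result is a compact orientable manifold $M$.
Its boundary is non-empty, since the annuli do not cover $\partial M_w$. It is
irreducible, being a union of irreducible manifolds along incompressible annuli. Its
fundamental group is that of the graph of groups $T/N$, namely $N$ \cite{SW}. By
Theorem~\ref{thm:Th}, $N$ is isomorphic to a convex-cocompact Kleinian group.

\subsection{Groups with infinitely many ends}
By Dunwoody's accessibility theorem \cite{Du}, $G$ acts on a tree with finite quotient,
finite edge stabilizers, and finite or one-ended vertex stabilizers. The vertex
stabilizers are quasiconvex, so they embed quasi-isometrically in $\HH^3$. By the
previous case, each has a finite index subgroup $G_v'$ isomorphic to a convex-cocompact
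Kleinian group. None of these Kleinian groups is cocompact. Otherwise
$\partial G\subset\cbar$ would contain a $2$-sphere, hence be all of $\cbar$, and $G$
would be one-ended.

Take $N$ from Proposition~\ref{prop:sep}. Its edge stabilizers are trivial, so $N$ is
the free product of a finitely generated free group and finitely many of the groups
$N_v$. Each $N_v$ is the fundamental group of a compact orientable irreducible
$3$-manifold with non-empty boundary. The boundary connected sum of these manifolds and
a handlebody is again such a manifold, and its fundamental group is $N$.
Theorem~\ref{thm:Th} completes the proof. \qed

\end{document}
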